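\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\bi}{\mathbf{i}}

\title{Real pinor bundles and generic Dirac spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

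\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected manifold of dimension $n\geq 2$ carrying a
bundle of irreducible real Clifford modules with a compatible connection.
We prove that, for a generic Riemannian metric, each non-zero eigenvalue of
the Dirac operator is simple over the algebra of parallel Schur
endomorphisms, and its eigenspinors have no zeros. For spin manifolds this
is the Dirac analogue of Uhlenbeck's theorem, which to our knowledge was
previously established only in dimensions two and three. The proof uses the
Lipschitz structure of the bundle to treat all dimensions together. As a
second application, we show that for any fixed metric, a complex Dirac
operator twisted by a generic unitary connection has simple non-zero
spectrum and the smallest kernel allowed by its index.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

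A theorem of Uhlenbeck \cite{Uh} states that, for a generic metric on a
closed manifold, the Laplace operator has simple eigenvalues and its
eigenfunctions are transverse to zero. For the Dirac operator of a spin
manifold, one expects the non-zero eigenvalues to be as simple as the
quaternionic symmetries permit. Since the real rank of the spinor bundle
exceeds the dimension, one also expects their eigenspinors to have no zeros.
Dahl \cite{Da1} proved the first statement in dimension three, and Hermann
\cite{He} proved the second in dimensions two and three. As far as we know,
both have remained open in every dimension $n\geq 4$. We prove them here in
all dimensions.

The difficulty is algebraic. If a multiple eigenvalue does not split to
first order, then a certain symmetric tensor $T(\phi,\psi)$ vanishes for
orthogonal eigenspinors $\phi$ and $\psi$. This gives $n(n+1)/2$ equations
at each point, whereas the rank of the spinor bundle grows exponentially
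with $n$.

We follow Lazaroiu and Shahbazi \cite{LS} in taking a bundle $S$ of
irreducible \emph{real} Clifford modules as the primary object. Their work
shows that $S$ determines a \emph{Lipschitz structure}, whose group extends
the orthogonal or special orthogonal group by the unit sphere of the Schur
algebra $\Sc\in\{\R,\C,\Hq\}$. This structure lets us carry $S$ and its
connection from one metric to another. It also provides frames in which
identities between spinors have constant coefficients, so that they can be
differentiated with respect to the metric. We show that differentiating
$T(\phi,\psi)=0$ repeatedly, in rapidly oscillating directions, produces
\[
\langle A\phi,\psi\rangle=0\quad\text{for every symmetric element $A$ of
the Clifford algebra.}
\]
The Clifford algebra acts as the full commutant of $\Sc$, so $\phi=s\psi$
for a section $s$ of the Schur bundle. We then show that $s$ is parallel.
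Thus the only persistent degeneracies come from the algebra $\Sc^\nabla$ of
parallel Schur endomorphisms. The same argument, with a Green's function in
place of $\phi$, excludes zeros.

The outcome is Theorem \ref{thm:main}, summarized in Table \ref{table}. It
covers every bundle of irreducible real Clifford modules, including those on
manifolds which are not spin or not orientable. The classical spin case is
Corollary \ref{cor:spin}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$n$ mod $8$ & Lipschitz group $\cL$ & $\Sc$ &
generic real multiplicity $\dim_\R\Sc^\nabla$\\
\hline\hline
$0,6$ & $\Pin$ & $\R$ & $1$\\ \hline
$7$ & $\Spin$ & $\R$ & $1$\\ \hline
$1,5$ & $\Spin^o$ & $\C$ & $2$ if $M$ is orientable, otherwise $1$\\ \hline
$2,4$ & $\Pin^q$ & $\Hq$ & $4$, $2$ or $1$\\ \hline
$3$ & $\Spin^q$ & $\Hq$ & $4$, $2$ or $1$\\ \hline
\end{tabular}
\caption{Multiplicity of the non-zero Dirac eigenvalues for a generic
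metric. In the last two rows, the three values occur when the holonomy of
the Schur bundle is respectively trivial, a non-trivial group of rotations
about one axis, or neither.}
\label{table}
\end{table}

One can also fix the metric and vary the connection. Theorem
\ref{thm:conn} proves generic vanishing of harmonic spinors for twisted
complex Dirac operators in every dimension, a problem treated in low
dimensions by Anghel \cite{An} and Maier \cite{Ma}.

Section \ref{sec:dirac} constructs the family of Dirac operators and
collects standard facts about it. Section \ref{sec:rules} proves two rules
for deriving new bilinear identities from old ones. Section \ref{sec:pairs}
applies them to pairs with $T(\phi,\psi)=0$. Sections \ref{sec:metrics} and
\ref{sec:conn} contain the results on generic metrics and generic
connections. Section \ref{sec:relation} compares these with earlier work.
The appendix proves a version of Sard's theorem.

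\subsection*{Notation and conventions}

Throughout, $M$ is a closed connected smooth manifold of dimension
$n\geq 2$ with a reference metric $g_0$. Spaces of metrics, connections and
sections carry the $C^\infty$ topology. A set is \emph{residual} if it
contains a countable intersection of dense open sets.

The algebra $\Cl_n$ has anticommuting generators $e_1,\ldots,e_n$ with
$e_j^2=-1$. This is signature $(0,n)$ in the convention of \cite{LS}. A
\emph{monomial} is a product of distinct generators. We write Clifford
multiplication by juxtaposition and identify vectors with covectors. The
pointwise real inner product is $\langle\ ,\ \rangle$, and $(\ ,\ )$ is its
integral against $dv_{g_0}$. The symbol $\bi$ is the imaginary unit used to
complexify real-linear expressions.

\section{Dirac operators on elementary real pinor bundles}
\label{sec:dirac}

This section recalls what we need from \cite{LS} and from perturbation
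theory.

\subsection{Lipschitz frames and the Schur algebra}

\begin{definition}
An \emph{elementary real pinor bundle} is a bundle $S$ of irreducible real
modules over $\Cl(TM,g_0)$. Its \emph{Schur bundle} $\Sc(S)\subset\End(S)$
is the commutant of Clifford multiplication.
\end{definition}

\begin{thm}[{\cite[Sections 5, 6 and 8]{LS}}]
\label{thm:LS}
Let $S$ be an elementary real pinor bundle. There are an irreducible real
$\Cl_n$-module $S_0$, a principal bundle $Q$ for the reduced Lipschitz group
$\cL\subset \mathrm{GL}(S_0)$ of Table \ref{table}, and an equivariant map
$\tau$ from $Q$ to the orthonormal frame bundle, such that
$S=Q\times_\cL S_0$. Each $q\in Q$ identifies a fibre of $S$ with $S_0$ so
that the $j$-th vector of $\tau(q)$ acts as $e_j$. Moreover, if $\Sc$ is the
commutant of $\Cl_n$ in $\End_\R(S_0)$, then:
\begin{enumerate}
\item The image of $\Cl_n$ in $\End_\R(S_0)$ is $\End_\Sc(S_0)$.
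\item The group $\cL$ is compact and contains the $e_j$. Its vector
representation $\cL\to \mathrm{O}(n)$ has kernel the unit sphere of $\Sc$
and image containing $\mathrm{SO}(n)$. Its Lie algebra is
$\mathfrak{spin}(n)\oplus\im\Sc$.
\end{enumerate}
\end{thm}

We call the points of $Q$ \emph{Lipschitz frames}. Fix an $\cL$-invariant
inner product on $S_0$. The $e_j$ and the elements of $\im\Sc$ are then
skew. A monomial is symmetric if its length is $0$ or $3$ modulo $4$, and
skew otherwise. For $\psi\neq0$ the vectors $\psi,e_1\psi,\ldots,e_n\psi$
are non-zero and orthogonal, so $\dim S_0>n$.

\begin{lemma}
\label{lem:schur}
Let $\phi,\psi\in S_0$ with $\psi\neq0$. If $\langle A\phi,\psi\rangle=0$
for every symmetric monomial $A$, then $\phi\in(\im\Sc)\psi$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:LS}, the hypothesis holds for every symmetric
$\Sc$-linear $A$. Write $\phi=s\psi+\chi$ with $s\in\Sc$ and
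$\chi\perp\Sc\psi$, and let $t$ be the real part of $s$. Let $L$ be the
$\Sc$-linear map which sends $\psi$ to $\chi$ and vanishes on
$(\Sc\psi)^\perp$. The symmetric $\Sc$-linear map $A=L+L^T+t$ satisfies
$A\psi=\chi+t\psi$. Hence
$0=\langle\phi,A\psi\rangle=|\chi|^2+t^2|\psi|^2$.
\end{proof}

\begin{definition}
A \emph{Lipschitz connection} is a connection on $Q$ which lifts the
Levi-Civita connection. We denote the induced connections on $S$ and
$\Sc(S)$ by $\nabla$, and the algebra of parallel sections of $\Sc(S)$ by
$\Sc^\nabla$.
\end{definition}

Lipschitz connections exist, because the splitting
$\mathfrak{spin}(n)\oplus\im\Sc$ is $\cL$-invariant. Since $M$ is connected,
$\Sc^\nabla$ is a subalgebra of $\Sc$, and hence a division algebra. We fix
$S$ and $\nabla$ until the end of Section \ref{sec:metrics}.

\subsection{Changing the metric}

Let $\cB$ be the convex open set of endomorphisms $B$ of $TM$ such that
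$g_0(BX,X)>0$ for all $X\neq0$. Let $g_B$ be the metric for which
$B:(TM,g_0)\to(TM,g_B)$ is an isometry. Then $(Q,B\circ\tau)$ is a Lipschitz
structure for $g_B$ with the same associated bundle $S$. Keeping the
$\im\Sc$-component of the connection fixed gives
\[
\widetilde\nabla^B_X=\nabla_X+\tfrac14\sum_{i,j}g_0(\Gamma_Xe_i,e_j)\,e_ie_j,
\qquad \Gamma=B^{-1}\nabla^{g_B}B-\nabla^{g_0}.
\]
Put $\rho=dv_{g_B}/dv_{g_0}$. In a Lipschitz frame, define
\[
\nabla_j=\rho^{1/2}\,\widetilde\nabla^B_{Be_j}\,\rho^{-1/2},
\qquad D_B=\sum_je_j\nabla_j .
\]
The operator $D_B$ is the Dirac operator of $g_B$, conjugated by
$\rho^{1/2}$ so as to be self-adjoint for $(\ ,\ )$. The induced connection
on $\Sc(S)$ does not depend on $B$. In particular, $D_B$ commutes with
$\Sc^\nabla$.

For a metric $g$, let $B_g\in\cB$ be the positive symmetric element with
$g_{B_g}=g$, and put $D_g=D_{B_g}$. If $g_B=g$, then $B=B_gr$ with $r$
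orthogonal. By convexity of $\cB$, the section $r$ can be joined to the
identity, so it lifts to a section $\tilde r$ of the bundle of spin groups
inside $\Cl(TM,g_0)$. One then has
\begin{equation}
\label{eq:gauge}
D_g=\tilde r\,D_B\,\tilde r^{-1}.
\end{equation}

Given $B$ and a symmetric tensor $h$, put $h_{ij}=h(Be_i,Be_j)$. By the
\emph{variation in the direction $h$} we mean the derivative along
$B(1-\frac t2(h_{ij}))$, which changes $g_B$ by $h$ to first order. We
denote it by a dot. The formulas of Bourguignon and Gauduchon \cite{BG}
involve only the $\mathfrak{spin}(n)$-component of the connection. With our
factor $\rho^{1/2}$ they read
\begin{align}
\dot\nabla_j&=-\tfrac12\sum_lh_{jl}\nabla_l
 +\tfrac14\sum_{i\neq l}(\nabla_ih)_{jl}\,e_ie_l-\tfrac14(d\,\tr h)_j,
 \label{eq:varnabla}\\
\dot D&=-\tfrac12\sum_{i,j}h_{ij}e_i\nabla_j-\tfrac14\dv h,
 \label{eq:varD}
\end{align}
where $\dv h=\sum_{i,j}(\nabla_ih)_{ij}e_j$ and $h$ is differentiated using
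$g_B$. Integration by parts gives, for $\phi,\psi$ smooth near the support
of $h$,
\begin{equation}
\label{eq:T}
(\dot D\psi,\phi)=-\tfrac14\int_M\sum_{i,j}h_{ij}\,T_{ij}(\phi,\psi)\,dv_{g_0},
\end{equation}
where
\[
T_{ij}(\phi,\psi)=\tfrac12\langle e_i\nabla_j\phi+e_j\nabla_i\phi,\psi\rangle
+\tfrac12\langle e_i\nabla_j\psi+e_j\nabla_i\psi,\phi\rangle .
\]

\subsection{Eigenvalue branches}

\begin{definition}
A \emph{branch} on an open set $U\subset\cB$ is a continuous function
$\lambda$ such that $\lambda(B)$ is an eigenvalue of $D_B$ whose
multiplicity does not depend on $B\in U$. We write $E$ for its eigenspace,
$\Pi$ for the orthogonal projection onto $E$, and
$G=(D_B-\lambda)^{-1}(1-\Pi)$.
\end{definition}

By perturbation theory \cite{Ka} and elliptic regularity, $\lambda$, $\Pi$
and $G:H^s\to H^{s+1}$ depend smoothly on $B$. Locally in $U$, the space $E$
has a smooth orthonormal basis. Differentiating $D_B\psi=\lambda\psi$ for a
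smooth family $\psi\in E$ gives
\begin{equation}
\label{eq:first}
\dot\psi+G\dot D\psi\in E,\qquad
(\dot D\psi,\phi)=\dot\lambda\,(\psi,\phi)\quad\text{for }\phi\in E .
\end{equation}

\begin{lemma}
\label{lem:branch}
Let $N>0$. Every non-empty open subset of $\cB$ contains a non-empty open
set on which all eigenvalues in $[-N,N]$ lie on finitely many branches, each
of which is identically zero or nowhere zero.
\end{lemma}

\begin{proof}
After shrinking the set, there is $\Lambda>N$ such that $\pm\Lambda$ is
never an eigenvalue and the total multiplicity in $(-\Lambda,\Lambda)$ is
constant. The number of distinct eigenvalues in this interval is bounded and
lower semicontinuous. On the open set where it is maximal, these eigenvalues
locally form branches. Finally, restrict successively to the non-vanishing
set of each branch which is not identically zero.
\end{proof}

\subsection{Zero sets}

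We use the theorem of B\"ar \cite{Ba}: the zero set of a non-trivial
eigensection of a Dirac operator on a connected $n$-manifold has Hausdorff
dimension at most $n-2$. In particular, its complement is dense.

\begin{lemma}
\label{lem:extend}
Let $Z$ be the zero set of a non-trivial eigenspinor. Every parallel section
of $\Sc(S)$ over $M\setminus Z$ extends to an element of $\Sc^\nabla$.
\end{lemma}

\begin{proof}
In a chart, almost every line parallel to a coordinate axis misses $Z$.
Hence a bounded section of a vector bundle which is parallel off $Z$ is
parallel in the weak sense, and so extends smoothly. Applying this to the
indicator function of a component shows that $M\setminus Z$ is connected.
Therefore a parallel section of $\Sc(S)$ over $M\setminus Z$ has constant
norm, and the same observation applies to it.
\end{proof}

\section{Bilinear identities and their variations}
\label{sec:rules}

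We now show how an identity between two solutions, if it persists under
changes of the metric, gives rise to further identities.

\subsection{Oscillating sections}

\begin{lemma}
\label{lem:wkb}
Let $f$ be a real function and $\chi$ a smooth section such that $df\neq0$
on the support of $\chi$. As $\kappa\to\infty$, we have uniformly on $M$
\[
G(e^{\bi\kappa f}\chi)=\bi\kappa^{-1}e^{\bi\kappa f}\,|df|^{-2}\,df\,\chi
+O(\kappa^{-2}),\qquad \nabla G(e^{\bi\kappa f}\chi)=O(1).
\]
\end{lemma}

\begin{proof}
We have $(D-\lambda)(e^{\bi\kappa f}w)=e^{\bi\kappa f}
(\bi\kappa\,df\,w+(D-\lambda)w)$ and $(\bi\,df)^2=|df|^2$. Solving
recursively gives $w=\sum_{m=1}^N\kappa^{-m}w_m$, supported in the support
of $\chi$, with $w_1=\bi|df|^{-2}df\,\chi$ and
\[
(D-\lambda)(e^{\bi\kappa f}w)=e^{\bi\kappa f}\chi
+\kappa^{-N}e^{\bi\kappa f}(D-\lambda)w_N .
\]
Apply $G$. The term $\Pi(e^{\bi\kappa f}w)$ decays faster than any power of
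$\kappa$, and $G$ is bounded on every Sobolev space. Taking $N$ large proves
the claim.
\end{proof}

\begin{lemma}
\label{lem:finite}
On a compact domain where $df\neq0$, let
$u_\kappa=e^{\bi\kappa f}p+O(\kappa^{-1})$ with $p$ smooth. If all
$u_\kappa$ lie in one finite-dimensional space of functions, then $p=0$.
\end{lemma}

\begin{proof}
The $u_\kappa$ converge weakly to zero in $L^2$. By finite dimensionality
they converge in norm. Their norms tend to that of $p$.
\end{proof}

\subsection{Test pairs}

Fix a branch $\lambda$ on $U\subset\cB$ and an open set $O\subset M$.

\begin{definition}
\label{def:test}
A \emph{test pair} consists of a second countable finite-dimensional
manifold $Y$ and two sections $\phi,\psi$ of $S|_O$ which depend smoothly on
$(B,y)\in U\times Y$. A point $(B,y)$ is \emph{regular} if there is a
finite-dimensional space $F\subset C^\infty(O,S)$ with the following
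property. For every $h$ with compact support in $O$ and every
$\dot y\in T_yY$, the variations in the direction $(h,\dot y)$ satisfy
\[
\dot\phi+(G\dot D\phi)|_O\in F,\qquad \dot\psi+(G\dot D\psi)|_O\in F .
\]
\end{definition}

For $A\in\Cl_n$ and $C=(C_1,\ldots,C_n)\in(\Cl_n)^n$, define functions on
$Q|_O$ by
\[
[A]=\langle A\phi,\psi\rangle+\langle A\psi,\phi\rangle,\qquad
[C]=\sum_j\big(\langle C_j\nabla_j\phi,\psi\rangle
+\langle C_j\nabla_j\psi,\phi\rangle\big).
\]
We call $A$ or $C$ \emph{null} at $(B,y)$ if the corresponding function
vanishes on all of $Q|_O$. We call it \emph{integral} if it has integer
coefficients in the basis of monomials. For a symmetric matrix $k$, put
$k_j=\sum_ik_{ij}e_i$.

\subsection{The two rules}

\begin{prop}
\label{prop:rules}
For every test pair there is a residual set $U'\subset U$ such that the
following holds at each regular point $(B,y)$ with $B\in U'$. Let
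$\xi\in\R^n$ be a unit vector and $k$ a symmetric matrix with $\tr k=0$ and
$k\xi=0$.
\begin{enumerate}
\item If $A$ is integral, symmetric and null, then
$(A\xi k_1,\ldots,A\xi k_n)$ is null.
\item If $C$ is integral and null, then $\sum_jC_j\,\xi\,k_j$ is null.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a countable dense subset of $Q|_O$. For each integral element $w$ of
$\Cl_n$ or $(\Cl_n)^n$, apply Lemma \ref{lem:sard} to the functions
$(B,y)\mapsto[w](q)$, with $q$ in this subset. Let $U'$ be the intersection
of the resulting residual sets.

Let $(B,y)$ be regular with $B\in U'$, and let $w$ be integral and null. For
each $h$ with compact support in $O$, there is $\dot y$ such that the
variation of $[w]$ in the direction $(h,\dot y)$ vanishes on $Q|_O$. Let
$P(h)$ be the expression obtained from this variation by replacing
$\dot\phi$ and $\dot\psi$ with $-G\dot D\phi$ and $-G\dot D\psi$. It is
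linear in $h$. By regularity, all the $P(h)$ lie in one finite-dimensional
space of functions. We extend $P$ complex-linearly.

Fix a frame $q$ over $z\in O$, and use it to regard $\xi$ and $k$ as tensors
at $z$. Let $f$ be the linear function in $g_B$-normal coordinates with
$df(z)=\xi$, so that $\nabla df(z)=0$. Extend $k$ by radial parallel
transport, project it to the trace-free tensors which annihilate $df$, and
multiply by a cut-off function. We obtain a tensor $k$ supported near $z$
with
\[
\tr k=0,\qquad k(df)=0,\qquad \nabla k(z)=0 .
\]
Take $h=e^{\bi\kappa f}k$. Then $\dv h=e^{\bi\kappa f}\dv k$, so
\eqref{eq:varD} gives $\dot D\phi=e^{\bi\kappa f}\chi$. Here $\chi$ is
independent of $\kappa$ and equals $-\frac12\sum_jk_j\nabla_j\phi$ at $z$.
By Lemma \ref{lem:wkb},
\begin{equation}
\label{eq:lead1}
-G\dot D\phi=\kappa^{-1}e^{\bi\kappa f}\chi'+O(\kappa^{-2}),
\qquad \chi'(z)=\tfrac{\bi}{2}\sum_j\xi\,k_j\nabla_j\phi ,
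\end{equation}
and the covariant derivative of $G\dot D\phi$ is $O(1)$. Since $k(df)=0$,
formula \eqref{eq:varnabla} gives
\begin{equation}
\label{eq:lead2}
\dot\nabla_j\phi=\tfrac{\bi\kappa}{4}e^{\bi\kappa f}\,df\,k_j\,\phi+O(1).
\end{equation}
The same formulas hold for $\psi$.

If $w=A$ is symmetric, then
$P(h)=-2\langle AG\dot D\phi,\psi\rangle-2\langle AG\dot D\psi,\phi\rangle$.
By \eqref{eq:lead1}, near $q$ we have
$\kappa P(h)=e^{\bi\kappa f}p+O(\kappa^{-1})$ with
\[
p(q)=\bi\,[(A\xi k_1,\ldots,A\xi k_n)](q).
\]
If $w=C$, only \eqref{eq:lead2} contributes at order $\kappa$. Hence
$\kappa^{-1}P(h)=e^{\bi\kappa f}p+O(\kappa^{-1})$ with
\[
p(q)=\tfrac{\bi}{4}\Big[\sum_jC_j\,\xi\,k_j\Big](q).
\]
In both cases Lemma \ref{lem:finite} gives $p(q)=0$. The frame $q$ was
arbitrary.
\end{proof}

\section{Pairs with vanishing energy-momentum tensor}
\label{sec:pairs}

This section contains the main step. We keep the notation of Section
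\ref{sec:rules}.

\begin{prop}
\label{prop:pair}
Suppose that the branch $\lambda$ is nowhere zero. Let $(B,y)$ be a regular
point of a test pair with $B\in U'$, and suppose that on $O$
\[
D_B\phi=\lambda\phi,\qquad D_B\psi=\lambda\psi,\qquad T(\phi,\psi)=0 .
\]
Then, on the subset of $O$ where $\psi\neq0$, we have $\phi=s\psi$ for a
parallel section $s$ of $\im\Sc(S)$.
\end{prop}

\begin{proof}
\emph{Step 1: every symmetric monomial is null.}
The equation $T(\phi,\psi)=0$ says that $(k_1,\ldots,k_n)$ is null for every
symmetric matrix $k$. For the identity matrix this reads $\lambda[1]=0$, so
$1$ is null.

For distinct indices $a,b,c$, define trace-free symmetric matrices $k,k'$ by
\[
k_a=e_b,\quad k_b=e_a,\qquad k'_a=e_a,\quad k'_b=-e_b,
\]
with all other columns zero. Then
\begin{equation}
\label{eq:three}
\sum_jk_j\,e_c\,k'_j=e_be_ce_a-e_ae_ce_b=2e_ae_be_c .
\end{equation}
Apply the second rule of Proposition \ref{prop:rules} to $(k_j)_j$, using
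$e_c$ and $k'$. It shows that every monomial of length three is null.

Now let $A$ be a null symmetric monomial and let $d\neq a,b$. The first rule
shows that
\begin{equation}
\label{eq:tuple}
(Ae_dk_1,\ldots,Ae_dk_n)\ \text{ is null.}
\end{equation}
The second rule and \eqref{eq:three} then show that $Ae_de_ae_be_c$ is null.
Choosing $a,b,c,d$ distinct and absent from $A$ increases the length by
four. By induction, all monomials of length $0$ or $3$ modulo $4$ are null.
Consequently \eqref{eq:tuple} holds for every symmetric monomial $A$.

\emph{Step 2: the section $s$.}
We work from now on where $\psi\neq0$. By Step 1 and Lemma \ref{lem:schur},
$\phi=s\psi$ for a smooth section $s$ of $\im\Sc(S)$. Let $\theta=\nabla s$,
a one-form with values in $\im\Sc(S)$, with components $\theta_j$. The two
Dirac equations give
\begin{equation}
\label{eq:theta}
\sum_je_j\theta_j\psi=0 .
\end{equation}
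Since $s$ is skew and commutes with $\Cl_n$, the terms containing
$\nabla\psi$ cancel in $[C]$, and
\begin{equation}
\label{eq:Ctheta}
[C]=\sum_j\langle C_j\theta_j\psi,\psi\rangle .
\end{equation}
It remains to prove $\theta=0$. If $\theta$ has rank one at some point, say
$\theta=\alpha\otimes\sigma$, then \eqref{eq:theta} reads
$\alpha\sigma\psi=0$. This is impossible, since $\alpha$ and $\sigma$ are
invertible. We may therefore assume that $\Sc=\Hq$ and that $\theta$ has
rank at least two on a non-empty open set $O'$.

\emph{Step 3: the case $n\leq3$.}
Here $S_0$ has dimension four and $\Cl_n$ acts through a copy of $\Hq$. For
$n=2$ put $e_3=e_1e_2$. In both cases $e_1,e_2,e_3$ are orthonormal
imaginary quaternions, and $e_1\psi,e_2\psi,e_3\psi$ span $\psi^\perp$.
Write $\theta_j\psi=\sum_{i=1}^3m_{ij}e_i\psi$ for $j\leq n$, and put
$m_{i3}=0$ if $n=2$. Equation \eqref{eq:theta} implies that the $3\times3$
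matrix $m$ is symmetric. By \eqref{eq:Ctheta}, nullity of $(k_j)_j$ gives
$\sum_{i,j\leq n}k_{ij}m_{ij}=0$ for every symmetric $k$. Hence $m=0$, a
contradiction.

\emph{Step 4: the case $n\geq4$.}
At a point of $O'$, the rank of $\theta$ is at most three, so there is a
unit vector $v$ with $\theta(v)=0$. Let $\xi\perp v$ be a unit vector. As
the rank is at least two, there is a unit vector $w\perp v,\xi$ with
$\theta(w)\neq0$. By Theorem \ref{thm:LS}, some Lipschitz frame begins with
$(v,w,\xi)$. In this frame, \eqref{eq:tuple} with $(a,b,d)=(1,2,3)$ and
\eqref{eq:Ctheta} give
\[
\langle A\,\xi v\,\theta(w)\psi,\psi\rangle=0
\quad\text{for every symmetric monomial }A .
\]
Lemma \ref{lem:schur} and the invertibility of $\theta(w)$ imply
$\xi v\psi\in\Sc\psi$. This holds for every $\xi\perp v$. The vectors
$\xi v\psi$ form an $(n-1)$-dimensional space orthogonal to $\psi$ inside
the four-dimensional space $\Sc\psi$. Thus $n=4$.

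The products $\xi v$ generate the even Clifford algebra, so $\Sc\psi$ is
invariant under $\omega=e_1e_2e_3e_4$. Since $\omega^2=1$ and $\omega$ is
$\Sc$-linear, it follows that $\omega\psi=\pm\psi$. On a small oriented ball
in $O'$ the sign is constant. There $\omega$ anticommutes with $D_B$, so
$D_B\psi=\lambda\psi$ forces $\lambda\psi=0$. This is a contradiction.
\end{proof}

\section{Generic metrics}
\label{sec:metrics}

We apply Proposition \ref{prop:pair} twice: first to two eigenspinors, then
to an eigenspinor and a Green's function.

\subsection{Multiplicities}

\begin{prop}
\label{prop:simple}
The eigenspace of a nowhere zero branch is one-dimensional over
$\Sc^\nabla$.
\end{prop}

\begin{proof}
Shrink $U$ around a given point and choose a smooth orthonormal basis
$\psi_1,\ldots,\psi_r$ of $E$. For $j\geq2$, consider the test pair
$(\psi_j,\psi_1)$, with $O=M$ and $Y$ a point. By \eqref{eq:first}, all its
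points are regular, with $F=E$. Also $(\dot D\psi_j,\psi_1)=0$ for every
$h$, so $T(\psi_j,\psi_1)=0$ by \eqref{eq:T}.

Choose $B$ in the intersection of the residual sets of these $r-1$ pairs.
Proposition \ref{prop:pair} and Lemma \ref{lem:extend} give
$s_j\in\Sc^\nabla$ with $\psi_j=s_j\psi_1$ on a dense set, hence on $M$.
Thus $E=\Sc^\nabla\psi_1$ at $B$. The dimension of $E$ is constant on $U$,
so the conclusion holds throughout $U$.
\end{proof}

\subsection{Zeros}

\begin{prop}
\label{prop:zeros}
Let $\lambda$ be a nowhere zero branch on $U$, and let $\psi\in E$ be a
smooth family of unit $L^2$ norm. Then $\psi$ has no zeros for $B$ in a
residual subset of $U$.
\end{prop}

\begin{proof}
For $u\in S_x$, let $\delta_u$ be the distribution
$\eta\mapsto\langle\eta(x),u\rangle$, and put $\Psi_u=G\delta_u$. Then
\begin{equation}
\label{eq:green}
(D_B-\lambda)\Psi_u=\delta_u-\Pi\delta_u .
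\end{equation}
By elliptic regularity, $\Psi_u$ is smooth away from $x$ and depends
smoothly on $(B,x,u)$ there. For each $O$ in a countable base of open balls,
consider the test pair $(\Psi_u|_O,\psi|_O)$, where $Y$ is the total space
of $S$ over $M\setminus\overline O$. Also apply Lemma \ref{lem:sard} with
$Y=M$ to the functions $\langle\psi,\eta\rangle$, where $\eta$ runs over a
finite set of sections generating $S$. Let $B$ belong to all the resulting
residual sets, and suppose that $\psi(x)=0$.

By Proposition \ref{prop:simple}, every element of $E$ vanishes at $x$.
Thus $\Pi\delta_u=0$ for all $u\in S_x$. Since $\dim S_x>n$, we can choose
$u\neq0$ orthogonal to $\nabla_X\psi$ for every $X\in T_xM$. By Lemma
\ref{lem:sard}, for each $h$ there is $X$ with
$\dot\psi(x)+\nabla_X\psi=0$. Using \eqref{eq:first}, we obtain for all $h$
supported away from $x$
\[
0=\langle\dot\psi(x),u\rangle=-(\dot D\psi,\Psi_u).
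\]
By \eqref{eq:T}, we have $T(\Psi_u,\psi)=0$ on $M\setminus\{x\}$.

Next we check that $(B,u)$ is regular whenever $x\notin\overline O$.
Differentiating \eqref{eq:green} in the direction $h$, with $u$ fixed, gives
\[
(D_B-\lambda)\dot\Psi_u=-\dot D\Psi_u+\dot\lambda\Psi_u-\dot\Pi\delta_u .
\]
The last term lies in $E$, because $\dot\Pi=\Pi\dot\Pi+\dot\Pi\Pi$ and
$\Pi\delta_u=0$. Applying $G$ yields
\[
\dot\Psi_u+G\dot D\Psi_u\in E+\R\,G\Psi_u .
\]
Variations of $(x,u)$ add a further finite-dimensional space of sections
over $O$. Together with \eqref{eq:first}, this proves regularity.

Proposition \ref{prop:pair} now applies on each such $O$, and these balls
cover $M\setminus\{x\}$. By Lemma \ref{lem:extend}, there is
$s\in\Sc^\nabla$ with $\Psi_u=s\psi$ on $M\setminus\{x\}$. The distribution
$\Psi_u-s\psi$ is therefore supported at $x$, and $D_B-\lambda$ maps it to
$\delta_u\neq0$. However, an elliptic operator of order one maps a non-zero
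distribution supported at a point to a distribution of order at least one.
This contradiction proves the proposition.
\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
Let $M$ be a closed connected manifold of dimension $n\geq2$, with an
elementary real pinor bundle $S$ and a Lipschitz connection $\nabla$. For a
residual set of metrics $g$, every non-zero eigenvalue of $D_g$ has the
following properties:
\begin{enumerate}
\item Its eigenspace is one-dimensional over $\Sc^\nabla$.
\item Its non-trivial eigenspinors vanish nowhere.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cB_N\subset\cB$ be the set where both properties hold for all
eigenvalues with $1/N\leq|\lambda|\leq N$. Each eigenspace is a vector space
over $\Sc^\nabla$. By continuity of the spectrum and elliptic estimates,
failure of either property in this compact range is preserved under limits.
Hence $\cB_N$ is open. It is dense by Lemma \ref{lem:branch} and
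Propositions \ref{prop:simple} and \ref{prop:zeros}.

The set of metrics $g$ with $B_g\in\cB_N$ is therefore open. It is also
dense. Indeed, the preimage under $B\mapsto g_B$ of a non-empty open set of
metrics meets $\cB_N$, and by \eqref{eq:gauge} membership in $\cB_N$ depends
only on $g_B$. Now intersect over all positive integers $N$.
\end{proof}

\begin{cor}
\label{cor:spin}
Let $M$ be a closed connected spin manifold of dimension $n\geq2$. For a
residual set of metrics, every non-zero eigenvalue of the complex spin Dirac
operator has multiplicity two if $n\equiv2,3,4 \pmod 8$ and multiplicity one
otherwise. For these metrics, the eigenspinors of non-zero eigenvalues have
no zeros.
\end{cor}

\begin{proof}
Let $S$ be associated to the spin structure through $S_0$, with the spin
connection. Then $\Sc^\nabla=\Sc$. If $n\equiv0,6,7$, then $\Sc=\R$ and the
complex spinor bundle is $S\otimes\C$. In the other cases the complex spinor
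bundle is $S$ itself, with a complex structure taken from $\Sc$
\cite[Chapter I]{LM}. Here $\Sc=\C$ for $n\equiv1,5$ and $\Sc=\Hq$ for
$n\equiv2,3,4$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} makes no assertion about harmonic spinors. In the
spin case, the dimension of the kernel for a generic metric was determined
in \cite{ADH}.
\end{remark}

\section{Generic connections for a fixed metric}
\label{sec:conn}

We now allow modules of arbitrary multiplicity and deform the connection in
the directions of the Schur bundle.

Let $(M,g)$ be oriented, and let $S$ be a Hermitian bundle of complex
Clifford modules, with complex structure $J$. If $n$ is odd, assume that the
Clifford volume element acts as a scalar. If $n$ is even, let
$S=S^+\oplus S^-$ be the splitting which it defines. Examples are the
$\Spin$ and $\Spin^c$ spinor bundles tensored with any Hermitian bundle.

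Let $\Sc(S)$ be the complex-linear commutant of Clifford multiplication. The
unitary Clifford connections on $S$ form an affine space over the one-forms
$\sigma$ with values in the skew-Hermitian part of $\Sc(S)$. The variation
of the Dirac operator is $\dot D=\sum_je_j\sigma_j$. The discussion of
branches, including \eqref{eq:first} and Lemma \ref{lem:branch}, applies
unchanged to this family, as does Lemma \ref{lem:wkb}.

\begin{thm}
\label{thm:conn}
For every metric $g$, there is a residual set of unitary Clifford
connections on $S$ for which:
\begin{enumerate}
\item Every non-zero eigenvalue of $D$ has complex multiplicity one.
\item If $n$ is odd, then $\ker D=0$. If $n$ is even, then
$\dim_\C\ker D=|\mathrm{ind}\,D^+|$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda$ be a branch on an open set $U$ of connections, and let
$\phi,\psi\in E$ be smooth families. Assume either that $\lambda\equiv0$, or
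that $\phi$ and $\psi$ are orthogonal for the Hermitian $L^2$ product. By
\eqref{eq:first}, $(\dot D\phi,\psi)=0$ for every variation.

Work over the domain of a local orthonormal frame. Call a Hermitian
endomorphism field $A$ \emph{null} if $\langle A\phi,\psi\rangle=0$ there
for every connection in $U$. We have just seen that $e_j\sigma$ is null for
each skew-Hermitian section $\sigma$ of $\Sc(S)$.

Let $A$ be null. Differentiate the identity $\langle A\phi,\psi\rangle=0$ in
the direction $\dot D=e^{\bi\kappa f}J\alpha$, where $\alpha$ is a real
one-form supported where $df\neq0$. As before, we regard $S$ as a real
bundle and complexify using $\bi$. By \eqref{eq:first}, the functions
\[
\langle AG\dot D\phi,\psi\rangle+\langle AG\dot D\psi,\phi\rangle
\]
lie in a fixed finite-dimensional space. Lemmas \ref{lem:wkb} and
\ref{lem:finite} give
\[
\langle A\,df\,J\alpha\,\phi,\psi\rangle
+\langle A\,df\,J\alpha\,\psi,\phi\rangle=0 .
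\]
The values of $df$ and $\alpha$ at a point are arbitrary. Hence the
Hermitian part of $AJe_ce_d$ is null for all $c,d$. If $A=e_I\sigma$, where
$e_I$ is a monomial and $\sigma$ is a section of $\Sc(S)$, and if $c\neq d$
are absent from $e_I$, then $AJe_ce_d$ is itself Hermitian. By induction,
every Hermitian field $e_I\sigma$ with $e_I$ of odd length is null.

The same holds with $J\phi$ in place of $\phi$. Thus the Hermitian product
of $A\phi$ and $\psi$ vanishes for all $A$ in the complex span of these
fields. For odd $n$, this span is the whole of $\End_\C(S)$. For even $n$,
it consists of all maps exchanging $S^+$ and $S^-$. Therefore, at every
point of $M$,
\begin{equation}
\label{eq:alt}
|\phi|\,|\psi|=0\quad(n\text{ odd}),\qquad\qquad
|\phi^+|\,|\psi^-|=0\quad(n\text{ even}).
\end{equation}

Non-trivial eigenspinors are non-zero on a dense open set. When $n$ is even
and $\lambda\neq0$, so are both of their chiral components, because
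$D\phi^\pm=\lambda\phi^\mp$. Hence \eqref{eq:alt} shows that a nowhere zero
branch has complex multiplicity one. If $\lambda\equiv0$, it shows that $n$
is even and that one of $\ker D^+$ and $\ker D^-$ vanishes.

By Lemma \ref{lem:branch}, the connections satisfying the second assertion,
and satisfying the first in the range $1/N\leq|\lambda|\leq N$, form a dense
set. This set is open by upper semicontinuity of multiplicities. Intersect
over all positive integers $N$.
\end{proof}

\section{Relation to earlier work}
\label{sec:relation}

Lipschitz structures for complex Clifford modules were introduced by
Friedrich and Trautman \cite{FT}. The real theory, including the role of the
Schur algebra and the groups in Table \ref{table}, is taken from \cite{LS}.
That paper determines when elementary pinor bundles exist and does not study
their spectra.

The results closest to Theorem \ref{thm:main} are those of Dahl \cite{Da1}
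and Hermann \cite{He}. They use first-order conformal variations in
dimensions where the spinor bundle is a quaternionic line bundle. In our
notation, such variations give only the identity $[1]=0$. The use of a
Green's function to study zeros goes back to \cite{Uh} and is central in
\cite{He}. Hermann's theorem holds within each conformal class, and we do
not claim this refinement in higher dimensions. Dahl \cite{Da2} also
constructed particular metrics for which a finite part of the spectrum is
prescribed and simple, but this does not give genericity.

For generic metrics on spin manifolds, minimality of the kernel was proved
by Maier \cite{Ma} in dimensions at most four, by B\"ar and Dahl \cite{BD}
for simply connected manifolds of dimension at least five, and by Ammann,
Dahl and Humbert \cite{ADH} in general. The last two proofs use surgery and
change the metric. Theorem \ref{thm:conn} keeps the metric fixed, and
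extends the generic vanishing results for connections in \cite{An,Ma} to all
dimensions.

The device of testing a finite-rank operator on rapidly oscillating
functions, combined with a transversality argument, is due to Henry
\cite{Hen} in the setting of domain perturbations. Lemmas \ref{lem:finite}
and \ref{lem:sard} are versions of his method. The new ingredients here are
the two rules of Proposition \ref{prop:rules}, the fact that they generate
all symmetric elements of the Clifford algebra, and the resulting passage to
parallel Schur sections.

\appendix
\section{A lifting property at generic parameters}

Let $U$ be open in a separable Fr\'echet space, and let $Y$ be a second
countable finite-dimensional manifold. A function on $U\times Y$ is called
smooth if all its iterated directional derivatives exist and are jointly
continuous.

\begin{lemma}
\label{lem:sard}
Let $\mathcal F$ be a countable set of smooth functions on $U\times Y$.
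There is a residual set $U'\subset U$ with the following property. If
$B\in U'$ and all $f\in\mathcal F$ vanish at $(B,y)$, then for every
direction $\dot B$ there is $\dot y\in T_yY$ such that
$df(\dot B,\dot y)=0$ for all $f\in\mathcal F$.
\end{lemma}

\begin{proof}
Suppose that the property fails at $(B,y)$ for some $\dot B$. Choose
$f_1,\ldots,f_r\in\mathcal F$ whose differentials along $T_yY$ form a basis
of the span of all such differentials. There is $\dot y$ with
$df_i(\dot B,\dot y)=0$ for $1\leq i\leq r$. By assumption, some
$f_0\in\mathcal F$ has $df_0(\dot B,\dot y)\neq0$. Thus $(B,y)$ belongs to
the set $\Sigma\subset U\times Y$ defined by the conditions
\[
f_0=\cdots=f_r=0,\qquad
\mathrm{rk}\,(df_i)|_{T_yY}\leq r,\qquad
\mathrm{rk}\,(df_i)|_{\R\dot B\oplus T_yY}=r+1 .
\]
The last condition is open in $\dot B$, so we may take $\dot B$ from a fixed
countable dense set. Only countably many sets $\Sigma$ then occur, and it
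suffices to show that each has meagre projection to $U$.

The set $\Sigma$ is locally closed. It is therefore a countable union of
closed sets on each of which $y$ ranges over a compact set, and these have
closed projections. Consider a line $B+t\dot B$. The first and third
conditions define a submanifold of $\R\times Y$. The second says that the
point is critical for the function $t$ on this submanifold. By Sard's
theorem, the line meets the projection of $\Sigma$ in a null set. Each of
the closed projections thus has empty interior.
\end{proof}

\end{document}
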